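# A Short Proof that Affine Liftings of Gabidulin Codes Are Nearly Optimal and Decodable in Quadratic Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Gadouleau and Goupil showed that affine liftings of Gabidulin codes are nearly optimal for random affine network coding, that they save one symbol per packet over linear network coding, and that they can be decoded with a quadratic number of field operations. Their proof rests on the theory of rank metric codes, on bounds for constant-dimension codes, and on the Kötter–Kschischang decoder. In this paper, we prove the whole result from linear algebra and the bound on the number of roots of a polynomial. The main simplification is in the decoder. We apply one update rule to a pair of polynomials and observe that their linear parts stay independent. This shows at once that the interpolation polynomial is nonzero and that the message can be read from its coefficients. No term order, minimality argument, or polynomial division is needed, and the same proof covers flats of low and of high rank.

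## I. Introduction

In random affine network coding (RANC), introduced by Gadouleau and Goupil [1], nodes forward affine combinations of packets, so a message travels as an affine subspace. The main result on error control in [1, Section VI-C] is that the resulting gain of one symbol per packet over random linear network coding (RLNC) survives error correction. More precisely, affine liftings of Gabidulin codes [3], [4] are within a constant factor of the largest RLNC codes on packets one symbol longer, and they are decodable in quadratic time. We restate this result as Theorem 1 and give a complete proof.

The argument in [1] is a reduction to the linear case [2], [5], and most of the work lies in the decoder it cites. That decoder finds a bivariate linearized polynomial vanishing on the received space, then recovers the message by a noncommutative division. Finding the polynomial by solving a linear system is easy to justify, but Gaussian elimination takes cubic time. The quadratic algorithms take more effort. The proof in [2] shows that two polynomials remain minimal for a term order. The algorithm of Loidreau [7], analyzed by Augot, Loidreau, and Robert [8], has an initial interpolation phase followed by several types of update. Trautmann and Kuijper [9] work with minimal bases of modules. All of these end with a division, as does the recent decoder in [10].

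Our proof is simpler in three respects.

- First, it has a single update rule, and it uses only upper bounds on degrees. We never identify a leading term or prove that a polynomial is minimal.

- Second, one invariant, the independence of two linear parts, replaces both the proof that the output is nonzero and the division algorithm.

- Third, the case $2k>n+1$, where $k$ is the rank of the codewords and $n$ is the packet length, needs no separate decoder. We only add a few known points to the input.

Several ingredients come from earlier work. The root counts and the two-polynomial update follow [2], [7]. Choosing the next point to be one where the polynomial does not vanish appears in [8], and the formula for the sum of the two degrees appears in [9, Lemma 31]. Guruswami, Narayanan, and Wang [11] recover a message from its lowest coefficient upward, after extracting roots to make a linear coefficient nonzero. Punctured Gabidulin codes are studied in [12], and their decoding with erasures in [13]. The upper bound is the packing argument of [6], combined with duality as in [2]. The contribution here is the invariant on linear parts and the short proof that it makes possible. None of the cited results is used without proof.

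Section II fixes the notation and states the theorem. Section III solves the underlying reconstruction problem, Section IV deduces the theorem, and Section V concludes.

## II. Preliminaries

### A. Flats and distances

The flats of the affine geometry $\mathcal{A}(q,n)$ are the affine subspaces of $\mathrm{GF}(q)^n$, including the empty set. The rank of a set of points is the dimension of the span of the corresponding vectors $(1,\mathbf{v})$. The flats of the projective geometry $\mathcal{L}(q,n)$ are identified with the linear subspaces of $\mathrm{GF}(q)^n$, and rank is dimension.

In any matroid, the *lattice distance* and the *modified lattice distance* between two flats are

$$d_{\mathrm{L}}(X,Y)=2\,\mathrm{rk}(X\cup Y)-\mathrm{rk}(X)-\mathrm{rk}(Y),\qquad d_{\mathrm{M}}(X,Y)=\tfrac12\big(d_{\mathrm{L}}(X,Y)+|\mathrm{rk}(X)-\mathrm{rk}(Y)|\big).$$

An *insertion* replaces a flat $Y$ by the closure of $Y\cup\{e\}$ for some $e\notin Y$, and a *deletion* is the reverse step. Proposition 1 below explains what the decoder corrects. It is known [1, Proposition 7 and Corollary 2], see also [14], and it has a short direct proof.

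*Proposition 1 (Lattice distance):* In any matroid, $d_{\mathrm{L}}(X,Y)$ is the least number of insertions and deletions turning $X$ into $Y$. Hence $d_{\mathrm{L}}$ and $d_{\mathrm{M}}$ are metrics.

*Proof:* An insertion applied to $Y$ raises $\mathrm{rk}(Y)$ by $1$ and $\mathrm{rk}(X\cup Y)$ by $0$ or $1$, so it changes $d_{\mathrm{L}}(X,Y)$ by $\pm1$. Since $d_{\mathrm{L}}(X,X)=0$, at least $d_{\mathrm{L}}(X,Y)$ steps are needed. Going up to the closure of $X\cup Y$ and then down to $Y$ takes exactly that many. Finally, $d_{\mathrm{M}}$ is the average of a metric and a pseudometric. ∎

We write $A(\mathcal{M},k,d)$ for the largest number of flats of rank $k$ in $\mathcal{M}$ at pairwise modified lattice distance at least $d$. Throughout the paper,

$$m=n-k+1,\qquad 1\le d\le\min\{k,m\},\qquad h=\max\{k,m\},\qquad t=\min\{k,m\}-d+1.$$

For larger $d$, a code in $\mathcal{A}(q,n)$ has only one word, so nothing is lost. These parameters satisfy

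$$t+h-m=k-d+1,\qquad ht=\min\{m(k-d+1),\,k(m-d+1)\}.\tag{1}$$

### B. Affine liftings of Gabidulin codes

Let $\mathbb{F}=\mathrm{GF}(q^h)$. A polynomial over $\mathbb{F}$ is *linearized* if each of its monomials is a single variable raised to a power $q^i$, $i\ge 0$. Such a polynomial defines a $\mathrm{GF}(q)$-linear map. Spans and dimensions are over $\mathrm{GF}(q)$ unless stated otherwise. The *messages* are the $q^{ht}$ polynomials

$$f(x)=\sum_{i=0}^{t-1}f_ix^{q^i},\qquad f_i\in\mathbb{F}.$$

Fix a basis of $\mathbb{F}$ and let $\pi:\mathbb{F}\to\mathrm{GF}(q)^m$ keep the first $m$ coordinates. Its kernel $W$ has dimension $h-m$. Fix also linearly independent $g_0,\ldots,g_{k-1}\in\mathbb{F}$, and let $U$ be their span. Let $\mathbf{M}_f$ be the $k\times m$ matrix with rows $\pi f(g_i)$. These matrices form a *Gabidulin code*. The *affine lifting* $X_f$ of $\mathbf{M}_f$ is the affine hull of the $k$ packets

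$$(\mathbf{e}_i\,|\,\pi f(g_i))\in\mathrm{GF}(q)^{k-1}\times\mathrm{GF}(q)^m,\qquad 0\le i\le k-1,$$

where $\mathbf{e}_0=\mathbf{0}$ and $\mathbf{e}_1,\ldots,\mathbf{e}_{k-1}$ are the unit vectors. It has rank $k$.

For $k\le m$, this is the usual definition. For $k>m$, Gabidulin codes are usually defined by transposition, and the two definitions agree. Indeed, write $\pi(z)=(\mathrm{Tr}(\gamma_jz))_{0\le j<m}$ and put $f^*(x)=\sum_l(f_lx)^{q^{t-1-l}}$. The map $f\mapsto f^*$ permutes the messages, and

$$\mathrm{Tr}\big(\gamma_jf(g_i)\big)=\mathrm{Tr}\big(g_i^{q^{t-1}}f^*(\gamma_j)\big).$$

Thus the columns of $\mathbf{M}_f$ are the values $f^*(\gamma_j)$, expanded in the basis dual to $(g_i^{q^{t-1}})_i$. Both this basis and the independent points $\gamma_j$ are arbitrary. This identification plays no role in the proofs below.

### C. Main result

Let $K_q=\prod_{i\ge1}(1-q^{-i})$. An *operation* is an arithmetic operation or a $q$-th power in $\mathbb{F}$. The latter is a cyclic shift in a normal basis.

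*Theorem 1 (Gadouleau and Goupil):*

1. The code $\{X_f\}$ has $q^{ht}$ words and minimum modified lattice distance $d$, and
$$q^{ht}\le A(\mathcal{A}(q,n),k,d)\le A(\mathcal{L}(q,n+1),k,d)<K_q^{-1}q^{ht}.\tag{2}$$
2. Given a basis of any flat $Y$ with $d_{\mathrm{L}}(X_f,Y)\le d-1$, the message $f$ can be computed in $O(n^2)$ operations.

In particular, $K_q<A(\mathcal{A}(q,n),k,d)/A(\mathcal{L}(q,n+1),k,d)\le1$. The case $d=1$ gives the error-free rate of RANC. For $2k\le n+1$, which is the range of the decoder used in [1], we have $\mathbb{F}=\mathrm{GF}(q^{n-k+1})$ as in that paper. Otherwise $\mathbb{F}=\mathrm{GF}(q^k)$, the field over which the Gabidulin code is defined.

## III. Reconstruction of a linearized polynomial

### A. Algorithm

The input is a basis of a subspace $R\subseteq\mathbb{F}^2$ of dimension $r$. The algorithm maintains two linearized polynomials $Q,P\in\mathbb{F}[x,y]$ and two integers $\alpha,\beta$. Initially,

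$$Q=x,\qquad P=y,\qquad\alpha=0,\qquad\beta=t-1.$$

- Step I: interpolation. As long as $Q(p)\ne0$ for some input point $p$, choose such a point, called the *pivot*, and divide $Q$ by $Q(p)$. Then perform the simultaneous update
$$(Q,\ P,\ \alpha)\leftarrow(Q^q-Q,\ \ P-P(p)\,Q,\ \ \alpha+1).\tag{3}$$
If now $\alpha>\beta$, exchange $(Q,\alpha)$ with $(P,\beta)$.

- Step II: reading the message. Write $Q=\sum_i(a_ix^{q^i}+b_iy^{q^i})$, and output
$$f_j=-b_0^{-1}\Big(a_j+\sum_{i=1}^{j}b_if_{j-i}^{q^i}\Big),\qquad j=0,1,\ldots,t-1.\tag{4}$$

### B. Correctness and complexity

The *linear part* of $Q$ is $a_0x+b_0y$, and similarly for $P$. Proposition 2 below is the core of the paper.

*Proposition 2 (Reconstruction):* Let $f$ be a message and let $s=\dim\{x\in\mathbb{F}:(x,f(x))\in R\}$. If $2s\ge r+t$, then the algorithm outputs $f$ in $O(r^2)$ operations.

*Proof:* After $j$ rounds of Step I, the following three statements hold.

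(a) The $j$ pivots are linearly independent, and $Q$ and $P$ vanish at all of them.

(b) We have $\alpha\le\beta$, $\ \alpha+\beta=j+t-1$, $\ \deg Q(x,f(x))\le q^\alpha$, and $\deg P(x,f(x))\le q^\beta$.

(c) The linear parts of $Q$ and $P$ are linearly independent over $\mathbb{F}$.

All three are clear for $j=0$. We check that a round preserves them. For (a), $Q$ vanishes on the span of the earlier pivots but not at $p$, so $p$ lies outside that span. Once $Q(p)=1$, both polynomials in (3) vanish at $p$ and at the earlier pivots. For (b), the update multiplies the degree bound for $Q$ by $q$, and it keeps the bound for $P$ because $\alpha\le\beta$. The exchange then restores $\alpha\le\beta$. For (c), $Q^q$ has no linear part, so a round only rescales one linear part, subtracts a multiple of it from the other, and possibly exchanges the two.

By (a), Step I stops after at most $r$ rounds, and then $Q$ vanishes on $R$. By (b), $2\alpha\le r+t-1<2s$. Hence $Q(x,f(x))$ has at least $q^s$ roots and degree less than $q^s$, so it is the zero polynomial. Its coefficient of $x^{q^j}$ gives

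$$a_j+\sum_{i=0}^{j}b_if_{j-i}^{q^i}=0,\qquad 0\le j\le t-1.$$

If $b_0$ were zero, the equation for $j=0$ would give $a_0=0$, contradicting (c). Therefore $b_0\neq0$, and these equations are exactly (4).

For the cost, store the coefficients of $Q$ and $P$ and their values at the $r$ input points. There are $O(r)$ coefficients, since a round raises the total degree by a factor of at most $q$. The values are updated by the same rule (3), so each round costs $O(r)$. Step II costs $O(t^2)$, as each $f_l^{q^i}$ is the $q$-th power of the preceding one. Finally, $t\le 2s-r\le r$. ∎

As an illustration, let $q=2$, $t=1$, and $\mathbb{F}=\mathrm{GF}(8)$ with $\omega^3=\omega+1$. Take $f(x)=\omega x$ and the pivots $(1,0)$, $(\omega,\omega^2)$, $(\omega^2,\omega^3)$, of which the first is corrupted. The first two rounds give $(Q,P)=(y,\ x^2+x)$ and then $(\omega^3y^2+\omega^5y,\ x^2+x+\omega^2y)$. The third gives $Q=x^2+x+\omega^5y^2+\omega^6y$. By (4), $f_0=\omega^{-6}=\omega$.

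## IV. Codes in the affine geometry

### A. Codewords as graphs

To a packet $\mathbf{v}=(u_1,\ldots,u_{k-1}\,|\,\mathbf{z})$ we associate the vector

$$\hat{\mathbf{v}}=\Big(g_0+\sum_{i=1}^{k-1}u_i(g_i-g_0),\ \mathbf{z}\Big)\in U\times\mathrm{GF}(q)^m.$$

This is the image of $(1,\mathbf{v})$ under a linear isomorphism from $\mathrm{GF}(q)^{n+1}$ onto $U\times\mathrm{GF}(q)^m$. Let $\hat X$ be the span of the vectors associated to the points of a flat $X$. By the definition of rank, $\mathrm{rk}(X\cup Y)=\dim(\hat X+\hat Y)$. Hence $X\mapsto\hat X$ preserves ranks and distances, and

$$d_{\mathrm{L}}(X,Y)=\mathrm{rk}(X)+\mathrm{rk}(Y)-2\dim(\hat X\cap\hat Y).\tag{5}$$

The packet $(\mathbf{e}_i\,|\,\pi f(g_i))$ is sent to $(g_i,\pi f(g_i))$, so each codeword becomes a graph:

$$\hat X_f=\{(x,\pi f(x)):x\in U\}.\tag{6}$$

### B. Bounds

*Proof of Theorem 1, part 1:* Let $f\ne f'$ be messages. By (6), $|\hat X_f\cap\hat X_{f'}|$ is the number of $x\in U$ with $(f-f')(x)\in W$. The nonconstant polynomial $f-f'$ takes each value at most $q^{t-1}$ times, so this number is at most $q^{t-1+h-m}=q^{k-d}$. By (5), $d_{\mathrm{M}}(X_f,X_{f'})\ge d$, which proves the first inequality in (2).

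The distance $d$ is attained. Requiring $t-1$ given rows (if $k\le m$) or columns (if $k>m$) of $\mathbf{M}_f$ to vanish imposes only $h(t-1)$ linear conditions on $f$. For a nonzero solution, (5) and (6) give $d_{\mathrm{M}}(X_f,X_0)=\mathrm{rank}\,\mathbf{M}_f\le d$.

The second inequality in (2) holds because $X\mapsto\hat X$ preserves ranks and distances.

For the third, let $\mathcal{C}$ be a code of $k$-dimensional subspaces of $\mathrm{GF}(q)^{k+m}$ with minimum modified lattice distance at least $d$, and put $u=k-d+1$. Distinct codewords meet in dimension less than $u$, so they share no linearly independent $u$-tuple of vectors. Each codeword contains $\prod_{i=0}^{u-1}(q^k-q^i)>K_q\,q^{ku}$ such tuples, and there are only $q^{(k+m)u}$ tuples in all. Thus $|\mathcal{C}|<K_q^{-1}q^{m(k-d+1)}$. Taking orthogonal complements preserves distances and exchanges $k$ and $m$, so also $|\mathcal{C}|<K_q^{-1}q^{k(m-d+1)}$. The claim follows from (1). ∎

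### C. Decoding

*Proof of Theorem 1, part 2:* Let $Y$ have rank $\rho$, and put

$$R=\{(x,y)\in U\times\mathbb{F}:(x,\pi y)\in\hat Y\}.$$

To obtain a basis of $R$, take the vectors $\hat{\mathbf{v}}$ for the $\rho$ given packets, pad their second components with $h-m$ zeros, and add the points $(0,w)$ for $w$ in a basis of $W$. When $k\le m$, there is nothing to pad or add. This takes $O(n^2)$ operations, and $r=\dim R=\rho+h-m=O(n)$.

By (6), the integer $s$ of Proposition 2 equals $\dim(\hat X_f\cap\hat Y)$. By (5) and (1), the hypothesis $d_{\mathrm{L}}(X_f,Y)\le d-1$ reads

$$2s\ge\rho+k-d+1=r+t.$$

Proposition 2 therefore recovers $f$ in $O(n^2)$ operations. ∎

The decoder can also detect that no codeword is within distance $d-1$. Step I terminates on every input, since (a) does not involve $f$. If $b_0=0$, we declare failure. Otherwise, we test $2s\ge r+t$ for the output $f$. Here $r-s$ is the dimension of the span of the $r$ elements $y-f(x)$, where $(x,y)$ runs over the input points. Computing these elements takes $O(rt)$ operations, and finding their rank takes $O(r^2)$ elimination steps $z\leftarrow z-cz'$ with $z,z'\in\mathbb{F}$ and $c\in\mathrm{GF}(q)$.

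## V. Conclusion

We proved the near optimality and the quadratic decoding of affine liftings of Gabidulin codes for all ranks and distances. The proof consists of two root counts, one count of independent tuples, and the three invariants of Proposition 2. Table I compares it with the route taken in [1] and the works cited there. Since Proposition 2 does not refer to the affine geometry, it also gives a short correctness proof for decoding the RLNC codes of [2].

| Task | Route through [1], [2] | This paper |
|---|---|---|
| Minimum distance | Rank distance of Gabidulin codes, then lifting | One root count |
| Upper bound | Singleton bound and estimates of Gaussian binomials | Count of independent tuples |
| Interpolation | Minimality for a term order | One update rule and a degree sum |
| Message recovery | Division of linearized polynomials | Recurrence (4) |
| Decoding for $2k>n+1$ | Outside the range of the cited decoder | Same algorithm with $h-m$ extra points |

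TABLE I. Ingredients of the two proofs of Theorem 1.

## References

[1] M. Gadouleau and A. Goupil, "A matroid framework for noncoherent random network communications," arXiv:1001.5178, 2010.

[2] R. Kötter and F. R. Kschischang, "Coding for errors and erasures in random network coding," *IEEE Trans. Inf. Theory*, vol. 54, no. 8, pp. 3579–3591, 2008.

[3] P. Delsarte, "Bilinear forms over a finite field, with applications to coding theory," *J. Combin. Theory Ser. A*, vol. 25, pp. 226–241, 1978.

[4] E. M. Gabidulin, "Theory of codes with maximum rank distance," *Probl. Peredachi Inf.*, vol. 21, no. 1, pp. 3–16, 1985.

[5] D. Silva, F. R. Kschischang, and R. Kötter, "A rank-metric approach to error control in random network coding," *IEEE Trans. Inf. Theory*, vol. 54, no. 9, pp. 3951–3967, 2008.

[6] H. Wang, C. Xing, and R. Safavi-Naini, "Linear authentication codes: bounds and constructions," *IEEE Trans. Inf. Theory*, vol. 49, no. 4, pp. 866–872, 2003.

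[7] P. Loidreau, "A Welch–Berlekamp like algorithm for decoding Gabidulin codes," in *Proc. WCC 2005*, Lecture Notes in Computer Science, vol. 3969, pp. 36–45.

[8] D. Augot, P. Loidreau, and G. Robert, "Generalized Gabidulin codes over fields of any characteristic," arXiv:1703.09125, 2017.

[9] A.-L. Trautmann and M. Kuijper, "Gabidulin decoding via minimal bases of linearized polynomial modules," arXiv:1408.2303, 2014.

[10] N. Aragon, C. Baïsse, A. Fraga, P. Gaborit, and I. Zappatore, "Constant-time decoding of Gabidulin codes and their generalizations with application to RQC," arXiv:2607.20305, 2026.

[11] V. Guruswami, S. Narayanan, and C. Wang, "List decoding subspace codes from insertions and deletions," arXiv:1202.0535, 2012.

[12] B. Csajbók and A. Siciliano, "Puncturing maximum rank distance codes," arXiv:1807.04108, 2018.

[13] M. Bombar and A. Couvreur, "Right-hand side decoding of Gabidulin code and applications," arXiv:2112.07322, 2021.

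[14] J. Zumbrägel, "Designs and codes in affine geometry," arXiv:1605.03789, 2016.
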